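\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathcal F}
\newcommand\heading[1]{\bigskip\begin{center}\bfseries #1\end{center}}

\title{Small partial sums over the $k$-free integers\\ without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that for every $k\ge2$ and $\eps>0$ there is a completely multiplicative function with values $\pm1$ whose sum over the $k$-free integers up to $x$ is $O(x^{3/(4k)+\eps})$. For $k\le5$ the constant $3/4$ can be lowered to $99/137$. The result is unconditional, and for every $k\ge3$ it improves on the exponent $1/(k+1)$, previously obtained under the Generalized Riemann Hypothesis.
\end{abstract}

Fix an integer $k\ge2$. For a completely multiplicative function $g\colon\mathbb N\to\{\pm1\}$ put
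\[ S_g(x)=\sum_{\substack{n\le x\\ n\ k\text{-free}}}g(n). \]
When $k=2$, the summand is a multiplicative function supported on the squarefree integers and equal to $\pm1$ at the primes. Such functions are said to resemble the M\"obius function.

How slowly can $S_g$ grow? This question was raised by Aymone \cite{A1} for $k=2$, and by Aymone, Bueno and Medeiros \cite{ABM} for general $k$. It is a relative of the Erd\H os discrepancy problem. For $k=2$ the sum is always unbounded \cite{A2,KMPT}, and Aymone conjectured that $S_g(x)=\Omega(x^{1/(2k)-\eps})$ for all $g$ and $k$ (see \cite{A2,Bu}).

The known upper bounds come from functions $g$ close to a real Dirichlet character $\chi$. For these, the Dirichlet series of the summand is essentially $L(s,\chi)/L(ks,\chi^k)$. In \cite{A1,ABM} this was shown to give $S_g(x)=o(x^{1/k})$, and $S_g(x)\ll x^{1/(k+1/2)+\eps}$ under the Generalized Riemann Hypothesis (GRH). The conditional bound was improved by Liu for $k=2$ and by Bueno in general.

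\begin{theorem}[\cite{L,Bu}]
Assume GRH. For every $k\ge2$ there is a completely multiplicative $g\colon\mathbb N\to\{\pm1\}$ such that $S_g(x)\ll x^{1/(k+1)+\eps}$ for all $\eps>0$.
\end{theorem}

A power saving by this method requires a zero-free half-plane for the denominator. The half-plane $\Re s>7/8$ announced in \cite{O} can be used in place of GRH, at the price of a weaker saving. In every case the exponent is $(1-o(1))/k$ for large $k$, asymptotically the same as in the elementary bound $x^{1/k+\eps}$. We gain a constant factor in the exponent, with no hypothesis.

\begin{theorem}\label{main}
Let
\[ \theta_k=\frac{99}{137k}\quad(2\le k\le5),\qquad \theta_k=\frac3{4k}\quad(k\ge6). \]
For every $k\ge2$ and $\eps>0$ there is a completely multiplicative function $g\colon\mathbb N\to\{\pm1\}$ such that
\[ S_g(x)\ll x^{\theta_k+\eps}. \]
It differs from the non-principal character modulo $3$ at $O(x^{1/k+\eps})$ primes up to $x$.
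\end{theorem}

We have $\theta_k<1/(k+1)$ for all $k\ge3$. For these $k$, Theorem \ref{main} both removes GRH from Theorem 1 and lowers its exponent. For $k=2$ we get $\theta_2=0.3613\ldots$, which improves on what is known unconditionally but is larger than the conditional exponent $1/3$. We do not determine the best possible exponent, and Aymone's conjectured lower bound is neither proved nor disproved here.

The proof never estimates a sum of the M\"obius function. Instead, we reverse the sign of $\chi$ at a sparse set of primes so as to cancel the coefficients of $1/L(ks,\chi^k)$, together with the new coefficients that the reversals themselves create. The signs are fixed one interval of length about $x^{21/40}$ at a time. This technique for controlling a running sum was used for Helson zeta functions by Seip \cite{S} and, with values $\pm1$, by Bochkov \cite{B}, who applied it to the logarithmic derivative. We apply it to the coefficients of the Euler product itself, and we choose the primes at random. The resulting error is a count of integers in a short interval that have a large divisor in a sparse set. We bound it by induction on $x$, with the help of van der Corput's inequality and a determinant argument in the manner of Swinnerton-Dyer \cite{SD} and Bombieri and Pila \cite{BP}.

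Throughout, $\chi$ is the non-principal character modulo $3$ and $\kappa=19/40$. The only deep input is the theorem of Baker, Harman and Pintz \cite{BHP}, in its version for arithmetic progressions (\cite{HWW}, \cite[Theorem 10.8]{H}): for all large $X$ and either choice of sign,
\begin{equation}\label{primes}
\#\{p\in[X-X^{1-\kappa},X]:\ \chi(p)=\pm1\}\gg X^{1-\kappa}/\log X .
\end{equation}
The letters $p,q$ denote primes, and $d,m,n,u,v,w$ denote positive integers. We fix $0<\eps<1/100$ and write
\[ \theta=\theta_k=\frac1{k+a},\qquad \sigma=\frac1k+\eps,\qquad \beta=\theta+4\eps . \]
Thus $a=38k/99$ for $k\le5$ and $a=k/3$ for $k\ge6$. To a number $x\ge1$ we attach
\[ Z=x^\theta,\qquad Y=Z^k,\qquad W=x/Y=Z^a . \]
Since $a/k\le38/99=\kappa/(1+\kappa/2)$, we have
\begin{equation}\label{YW}
W^{1+\kappa/2}\le Y^\kappa,\qquad W^{5/2}\le Y,\qquad Y^\sigma\le x^{\theta+\eps}.
\end{equation}
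Implied constants depend only on $k$ and $\eps$ unless a subscript says otherwise.

\heading{Choice of signs}

Let $g_0$ be the completely multiplicative function with $g_0(3)=1$ and $g_0(p)=\chi(p)$ for $p\neq3$, as in \cite{BCC}. Splitting $n$ according to the power of $3$ dividing it shows that $\sum_{n\le x}g_0(n)\ll\log2x$.

Let $P$ be a large integer. Put $b(n)=g_0(n)$ if $p^k\nmid n$ for all $p\le P$, and $b(n)=0$ otherwise. By inclusion and exclusion,
\begin{equation}\label{B}
B(x):=\sum_{n\le x}b(n)\ll_P\log2x\qquad(x\ge1).
\end{equation}

Given a set $\F$ of primes greater than $P$, define $g(q)=-g_0(q)$ for $q\in\F$ and $g(p)=g_0(p)$ for $p\notin\F$. The restriction of $g$ to the $k$-free integers is the Dirichlet convolution $b*h$, where $h$ is multiplicative and
\[ \sum_{i\ge0}h(p^i)z^i=\begin{cases}
1,&p\le P,\\
1-(g(p)z)^k,&p>P,\ p\notin\F,\\
1+2\sum_{i=1}^{k-1}(g(p)z)^i+(g(p)z)^k,&p\in\F .
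\end{cases} \]
Note that $h(q)=-2\chi(q)$ for $q\in\F$, and that $|h(p^k)|=1$ for all $p>P$, whatever $\F$ is. Adding primes to $\F$ can only increase $|h|$.

Let $x_0=P$ and $x_{j+1}=x_j+\lceil2x_j^{1-\kappa}\rceil$. We call the intervals $J_j=(x_j,x_{j+1}]$ \emph{cells}, and we construct $\F$ cell by cell. When we reach $J_j$, the value $h(u)$ is already determined for every composite $u\in J_j$, because the prime factors of $u$ are at most $x_j$. Put
\[ c_j=\sum_{\substack{u\in J_j\\ u\text{ composite}}}h(u),\qquad A_j=\sum_{\substack{u\in J_j\\ u\text{ composite}}}|h(u)| . \]
If $c_j$ is even, let $\nu_j=|c_j|/2$. If $c_j$ is odd, let $\nu_j=(|c_j|\pm1)/2$, the sign being decided by a fair coin. Then draw $\nu_j$ primes, one after another, uniformly and without replacement, from the primes $q\in J_j$ with $\chi(q)=\operatorname{sgn}c_j$. Add them to $\F$.

We always have $\nu_j\le A_j$. The total
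\[ e_j=\sum_{u\in J_j}h(u) \]
is $0$ when $c_j$ is even, and is a random sign given by the coin when $c_j$ is odd.

\begin{lemma}\label{sparse}
Let $0<\eta\le1/10$, and let $P$ be large in terms of $k,\eps,\eta$. Then the construction can always be carried out. At a draw from $J_j$, each prime has conditional probability $O(x_j^{\kappa-1}\log x_j)$ of being chosen. For every outcome,
\begin{equation}\label{eta}
\sum_{u>1}|h(u)|u^{-\sigma}\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=\eta/3$, and take $P$ so large that $\sum_{p>P}p^{-k\sigma}\le\gamma^2$. Let $s_j=\sum_{q\in\F,\,q\le x_j}q^{-\sigma}$, and let $h_j$ be the function $h$ attached to $\F\cap[1,x_j]$. We show by induction that $s_j\le\gamma$.

Assume this for some $j$. The Euler product gives
\[ \sum_u|h_j(u)|u^{-\sigma}\le\exp(2s_j+4s_j^2+\gamma^2)\le1+2s_j+14\gamma^2 . \]
The number $1$ and the primes contribute exactly $1+2s_j$, so the composite numbers contribute at most $14\gamma^2$. In particular $\nu_j\le A_j\le x_{j+1}^\sigma$. Since $\sigma<1-\kappa$, it follows from \eqref{primes} that $\nu_j$ is less than half the number of available primes. So the draws are possible and have the stated probabilities. Moreover,
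\[ s_{j+1}\le\sum_{i\le j}A_ix_i^{-\sigma}\le28\gamma^2\le\gamma . \]
This completes the induction. Letting $j\to\infty$ bounds the sum in \eqref{eta} by $2\gamma+14\gamma^2\le\eta$.
\end{proof}

We shall use the following consequences of \eqref{eta} without further comment:
\[ \sum_{u\le U}|h(u)|\ll U^\sigma,\qquad\sum_{u>U}\frac{|h(u)|}u\ll U^{\sigma-1},\qquad\sum_{q\in\F}q^{-\sigma}\ll1 . \]

The error made by replacing each $u$ with the endpoint of its cell is measured by
\[ R(x,y)=\sum_{\substack{y<u\le2y\\ u\text{ composite}}}|h(u)|\ \#\{m:\ |um-x|\le xy^{-\kappa}\}. \]
We call $(x,y)$ a \emph{standard pair} if $x$ is a positive integer and $y\in\{1,2,4,\dots\}$.

Let $C$ be a constant, and let $x,y$ be real with $y$ large in terms of $C$. Consider the sum of $|h(u)|$ over the pairs $(u,m)$ with
\begin{equation}\label{cover}
u\text{ composite},\qquad y/C<u\le Cy,\qquad|um-x|\le Cxy^{-\kappa}.
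\end{equation}
This sum is empty unless $x\gg_C y$, in which case $xy^{-\kappa}$ is large. By subdividing the two ranges, we can therefore bound it by $O_C(1)$ terms $R(x',y')$ with $(x',y')$ standard, $x'\asymp_C x$ and $y'\asymp_C y$.

\begin{lemma}\label{key}
If $P$ is sufficiently large, then with probability at least $1/2$ we have
\begin{equation}\label{R}
R(x,y)\le x^\beta+xy^{\sigma-1-\kappa}
\end{equation}
for all standard pairs $(x,y)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a large integer. We have
\begin{align}
S_g(x)&=\sum_uh(u)B(x/u)\nonumber\\
&=B(x)+\sum_je_jB(x/x_{j+1})+\sum_j\sum_{u\in J_j}h(u)\bigl(B(x/u)-B(x/x_{j+1})\bigr).\label{split}
\end{align}

The middle sum is a sum of fair signs, each multiplied by a coefficient known before that sign is chosen. There are $O(x^\sigma)$ indices with $x_{j+1}\le x$ and $c_j$ odd. By \eqref{B}, the squares of the coefficients therefore add up to at most $V=O_P(x^\sigma\log^2x)$ for every outcome. The usual exponential martingale bound shows that the sum exceeds $\sqrt{4V\log x}$ in absolute value with probability at most $2x^{-2}$. By the Borel--Cantelli lemma, it is almost surely $O_P(x^{\sigma/2}\log^2x)$ for all large $x$. This is $O_P(x^\beta)$. Fix an outcome for which both this bound and \eqref{R} hold.

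In the last sum of \eqref{split}, the cells with $x_j\le Y$ contribute $O_P(Y^\sigma\log x)$ by \eqref{B}. Since $|b|\le1$ and $\sum_{u\in J_j}|h(u)|=A_j+2\nu_j\le3A_j$, any other cell contributes at most
\[ 3A_j\ \#\{m:\ x_jm<x<x_{j+1}m\}. \]
For such $m$ and any $u\in J_j$ we have $|um-x|\le3xx_j^{-\kappa}$. Group these cells dyadically and apply \eqref{cover} and \eqref{R}. By \eqref{YW}, their total contribution is
\[ \ll\bigl(x^\beta+xY^{\sigma-1-\kappa}\bigr)\log x=\bigl(x^\beta+WY^{\sigma-\kappa}\bigr)\log x\ll x^\beta\log x . \]
Hence $S_g(x)\ll_P x^{\theta+5\eps}$ for large $x$. The set $\F$ has $O(x^\sigma)$ elements up to $x$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\heading{Multiples of $k$th powers in a short interval}

The factors $p^k$ occur in the support of $h$ regardless of our choices, so they need a deterministic estimate. We begin with a standard bound for integer points near a curve.

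\begin{lemma}\label{vdc}
Let $\varphi$ be a real $C^2$ function on an interval of length $N\ge1$, with $|\varphi''|\asymp\lambda$, and let $\delta>0$. The number of integer pairs $(n,m)$ with $n$ in this interval and $|\varphi(n)-m|\le\delta$ is
\[ \ll N\delta+N\lambda^{1/3}+(\delta/\lambda)^{1/2}+N^{1/2}. \]
\end{lemma}

\begin{proof}
Put $\Delta=\max(\delta,\min(\lambda^{1/3},N\lambda))$. If $\Delta>1/2$, the trivial bound $O(N+N\delta)$ suffices. Otherwise let $K=\lfloor1/(2\Delta)\rfloor$. The Fej\'er kernel of order $K$ is non-negative, and it is $\gg K$ within distance $\Delta$ of the integers. Van der Corput's inequality \cite[Theorem 5.9]{T} gives
\[ \sum_ne^{2\pi ir\varphi(n)}\ll N(r\lambda)^{1/2}+(r\lambda)^{-1/2}\qquad(r\ge1). \]
So the number of pairs is
\[ \ll\frac NK+\frac1K\sum_{1\le r<K}\bigl(N(r\lambda)^{1/2}+(r\lambda)^{-1/2}\bigr)\ll N\Delta+N(\lambda/\Delta)^{1/2}+(\Delta/\lambda)^{1/2}. \]
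Inserting the value of $\Delta$ gives the claim.
\end{proof}

\begin{lemma}\label{powers}
The number of pairs $(d,m)$ with $d>Z$ and $|d^km-x|\le xY^{-\kappa}$ is $O(Zx^\eps)$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. It suffices to obtain the bound $O(Zx^{\eps/2})$ for each range $D<d\le2D$ with $Z\le D\le(2x)^{1/k}$. Put
\[ \varphi(d)=xd^{-k},\qquad M=xD^{-k},\qquad\delta=MZ^{-\kappa k}. \]
The pairs in question satisfy $|\varphi(d)-m|\le\delta$. Since $\delta\le Z^{a-\kappa k}<1/2$, the number $d$ determines $m$.

If $k\le6$, then $a\le2$, and we apply Lemma \ref{vdc} with $\lambda=M/D^2$. The number of pairs is
\[ \ll DMZ^{-\kappa k}+(DM)^{1/3}+DZ^{-\kappa k/2}+D^{1/2}\ll Z, \]
because $DM\le Z^{1+a}$, $D\ll Z^{1+a/k}$ and $a/k<\kappa$.

Now let $k\ge7$, so that $a=k/3$. Write $D=Z^{1+\rho}$. Then $0\le\rho\le0.35$ and $M=Z^{k/3-k\rho}$. We need integers $r\ge2$ and $s\ge1$ such that
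\begin{gather}
r(1+\rho)\le\kappa k-\tfrac1{50},\qquad r+s-1\le\kappa k,\label{rs1}\\
\rho\bigl(r(r-1)+s(s-1)\bigr)\le2s\,(r-k/3+k\rho).\label{rs2}
\end{gather}

If $\rho\le1/10$, take $r=\lceil k/3\rceil$ and $s=\lfloor(k+1)/8\rfloor$. Then $r(1+\rho)\le11(k+2)/30$ and $r+s-1\le11k/24$, which gives \eqref{rs1}. Since $k+2\le16s$, we have $r(r-1)+s(s-1)\le(16/9+1/8)sk\le2sk$, which gives \eqref{rs2}.

If $\rho>1/10$, take $r=\lfloor k/3\rfloor$ and $s=\lfloor k/8\rfloor+1$. Then $r(1+\rho)\le0.45k$ and $r+s-1\le11k/24$, which gives \eqref{rs1}. For \eqref{rs2} it is enough that
\[ r(r-1)/s+s-1+20(k/3-r)\le2k . \]
The left side is at most $8(k-3)/9+k/8+40/3$, which suffices for $k\ge11$. For $k=7,8,9,10$ it equals $26/3$, $46/3$, $4$, $32/3$ respectively.

Cover $(D,2D]$ by $O(Z/c)$ intervals of length $H=cD/Z$, where $c$ is a small constant. We show that each of them contains $O(x^{\eps/2})$ solutions $d$. Let $d_0$ be the least solution in such an interval. Write the solutions as $d=d_0+H\tau$, with $0\le\tau\le1$. By Taylor's formula and the second inequality in \eqref{rs1},
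\begin{equation}\label{taylor}
m=\sum_{j=0}^{r+s-2}\alpha_j\tau^j+O\bigl(MZ^{-(r+s-1)}\bigr),\qquad\alpha_j\ll MZ^{-j}.
\end{equation}

Take any $r+s$ solutions in the interval, and form the integer determinant with columns $(d-d_0)^i$ for $0\le i<r$ and $m(d-d_0)^i$ for $0\le i<s$. Take out the powers of $H$, substitute \eqref{taylor}, and expand by linearity in the last $s$ columns.

Consider a non-zero term in which $s'$ of these columns contribute a monomial $\alpha_j\tau^{i+j}$ and the others contribute the error term. The exponents $i+j$ must be distinct and at least $r$, while the indices $i$ are distinct and less than $s$. So the indices $j$ add up to at least $s'(r-s+s')$. The total power of $Z^{-1}$ is therefore at least
\[ s'(r-s+s')+(s-s')(r+s-1)=rs+(s-s')(s-s'-1)\ge rs . \]
By \eqref{rs2}, the determinant is
\[ \ll H^{(r(r-1)+s(s-1))/2}M^sZ^{-rs}\le c, \]
with an implied constant independent of $c$. If $c$ is small enough, it vanishes.

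By Cramer's rule there are integer polynomials $U,V$, not both zero, with $\deg U<r$, $\deg V<s$ and coefficients of size $x^{O(1)}$, such that $V(d)m=U(d)$ for all solutions in the interval. If one of them is zero, there are $O(1)$ solutions. Otherwise we cancel their common factor, losing $O(1)$ solutions. We may thus assume that they are coprime, still with coefficients of size $x^{O(1)}$.

If $V$ is not constant, then $V(d)$ divides the resultant of $U$ and $V$, a non-zero integer of size $x^{O(1)}$. The divisor bound leaves $O(x^{\eps/2})$ solutions.

If $V$ is constant, then $m$ is a polynomial in $d$ of degree less than $r$. Suppose that there are $r+1$ solutions. The $r$th divided difference of $m$ at these integers is zero, so that of $\varphi$ is $O(\delta)$. By the mean value theorem, the latter has absolute value $\asymp MD^{-r}$. Hence $Z^{\kappa k}\ll D^r$, contrary to the first inequality in \eqref{rs1}. So there are at most $r$ solutions in this case.
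\end{proof}

\heading{Multiples of the random primes}

It remains to prove Lemma \ref{key}. We use the following standard fact. Let $X_1,X_2,\dots$ be an adapted sequence with $0\le X_i\le\Lambda$, and let $E_i$ be the expectation of $X_i$ conditional on the past. Then
\begin{equation}\label{conc}
\mathbb P\Bigl(\sum X_i>2\sum E_i+\Lambda T\Bigr)\le e^{-T}\qquad(T>0).
\end{equation}
Indeed, $e^z\le1+2z$ on $[0,1]$, so the partial products of $\exp((X_i-2E_i)/\Lambda)$ form a supermartingale.

\begin{proof}[Proof of Lemma \ref{key}]
The implied constants in this proof do not depend on $\eta$ or $P$. We shall choose $\eta$ small, and then $P$ large.

Every composite $u$ with $h(u)\ne0$ exceeds $P^2$, so $R(x,y)=0$ unless $x\ge P$ and $y\le2x$. If $y\le Y$, then \eqref{R} holds for every outcome, since
\[ R(x,y)\le\eta(2y)^\sigma(1+2xy^{-1-\kappa})\le Y^\sigma+xy^{\sigma-1-\kappa}. \]
So let $(x,y)$ be a standard pair with $x\ge P$ and $Y<y\le2x$. Put
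\[ t=\frac yY,\qquad M=\frac xy=\frac Wt,\qquad Q=W^{1/2}t,\qquad\ell=xy^{-\kappa},\qquad I=[x-\ell,x+\ell]. \]
Then $1<t\le2W$, and \eqref{YW} gives
\begin{equation}\label{ell}
\ell\le\ell Q^\kappa\le Y .
\end{equation}
In particular, an integer greater than $Y$ has $O(1)$ multiples in $I$.

\medskip\noindent\textit{Step 1: reduction to two sums over the draws.}
For $q\in\F$, let $\omega_q$ be the function $|h|$ attached to the set of primes drawn before $q$. It is known just before $q$ is drawn, and $\omega_q\le|h|$. Define
\begin{align*}
X_q&=\mathbf 1_{q\le Q}\ \#\{(w,m):\ \omega_q(w)\ne0,\ Y/q<w\le2Y,\ qwm\in I\},\\
X_q'&=\mathbf 1_{q>Q}\sum_{\substack{w>1\\ y<qw\le2y}}\omega_q(w)\ \#\{m:\ qwm\in I\}.
\end{align*}
Both are $O(Y^\sigma)$, the second because $y/Q\le Y$. We claim that
\begin{equation}\label{step1}
R(x,y)\ll x^{\theta+2\eps}\log x+x^\eps\sum_{q\in\F}X_q+\sum_{q\in\F}X_q' .
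\end{equation}

By the divisor bound, each $n\in I$ contributes at most $\sum_{u\mid n}|h(u)|\ll x^\eps$ to $R(x,y)$. Write a contributing $u$ as $d^kv$, where $d$ is squarefree, and $v$ is $k$-free, coprime to $d$ and composed of primes from $\F$. By Lemma \ref{powers}, the terms with $d^k>Y$ contribute $O(x^{\theta+2\eps})$.

In the remaining terms $v>1$. Let $q$ be the prime factor of $v$ that was drawn last. Every prime factor of $v$ is then at most $2q$. There are three cases.

\emph{(i) $q\le Q$.} Start from $d^kq$, and multiply by the prime factors of $v/q$ one at a time for as long as the product is at most $Y$. We arrive at a divisor $qw$ of $u$ with $qw>Y$, $w\le2Y$ and $h(w)\neq0$. There are $O(Y^\sigma\log x)$ such pairs $(q,w)$ with $q\mid w$, and each product $qw$ has $O(1)$ multiples in $I$. If $q\nmid w$, then $\omega_q(w)\ne0$, and the multiples of $qw$ in $I$ are counted by $X_q$.

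\emph{(ii) $q>Q$ and $q^2\mid v$.} The contribution is
\[ \ll\sum_{q\in\F,\ q>Q}(y/q^2)^\sigma\ll(y/Q)^\sigma\le Y^\sigma . \]

\emph{(iii) $q>Q$ and $q^2\nmid v$.} Here $u=qw$ with $|h(u)|=2\omega_q(w)$, and $w>1$ because $u$ is composite. The contribution is at most $2\sum X_q'$.

This proves \eqref{step1}.

Let $E_q$ and $E_q'$ be the conditional expectations of $X_q$ and $X_q'$ just before the draw that produces $q$. Apply \eqref{conc} with $T=3\log x$, and sum the failure probabilities over the pairs $(x,y)$ under consideration. With probability at least $1/2$, we have
\begin{equation}\label{good}
\sum X_q\ll\sum E_q+Y^\sigma\log x,\qquad\sum X_q'\ll\sum E_q'+Y^\sigma\log x
\end{equation}
for all these pairs. Fix such an outcome. We prove \eqref{R} by induction on $x$.

\medskip\noindent\textit{Step 2: small primes.}
Consider a draw from a cell with left endpoint $L$. We have $E_q=0$ unless $L<Q$. For given $w$, the interval $I/w$ contains $O(1+\ell/w)$ integers, each with $O(\log x)$ prime factors. By Lemma \ref{sparse},
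\begin{align*}
E_q&\ll L^{\kappa-1}\log^2x\sum_{Y/(2L)<w\le2Y}|h(w)|\Bigl(1+\frac\ell w\Bigr)\\
&\ll Y^\sigma\Bigl(L^{\kappa-1}+\frac{\ell L^\kappa}YL^{-\sigma}\Bigr)\log^2x\ll Y^\sigma L^{-\sigma}\log^2x .
\end{align*}
Here we used \eqref{ell} and $\sigma<1-\kappa$. Since $L\asymp q$, summing over the draws gives
\begin{equation}\label{step2}
\sum E_q\ll Y^\sigma\log^2x .
\end{equation}

\medskip\noindent\textit{Step 3: large primes.}
Consider a draw from a cell $J$ with left endpoint $L$. We have $E_q'=0$ unless $Q/2<L<2y$. Let $N(J,w)$ be the number of pairs $(p,m)$ with $p\in J$, $y<pw\le2y$ and $pwm\in I$. For such pairs $w\asymp y/L$ and $m\asymp M$. By Lemma \ref{sparse},
\begin{equation}\label{Eq}
E_q'\ll\sum_{1<w\le2y/L}|h(w)|\,N(J,w)\,L^{\kappa-1}\log x .
\end{equation}
We claim that
\begin{equation}\label{NJ}
N(J,w)\,L^{\kappa-1}\log x\ll w^{-\kappa}+x^\eps t^{-1/2}\log x .
\end{equation}
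The pairs counted satisfy $|x/(wp)-m|\le\delta$, where $\delta=\ell/y=My^{-\kappa}$. By \eqref{ell}, $\delta\le1/t$.

Suppose first that $L\le Mt^{1/2}$. Apply Lemma \ref{vdc} to $\varphi(z)=x/(wz)$ on $J$, with $\lambda=M/L^2$. This gives
\[ N(J,w)L^{\kappa-1}\ll\delta+(M/L^2)^{1/3}+(L^2/y)^{\kappa/2}+L^{-(1-\kappa)/2}. \]
Since $Mt^{1/2}\ge L\gg Q=M^{1/2}t^{3/2}$, we have $M/L^2\ll t^{-3}$, $M\gg t^2$ and $L\gg t^{5/2}$. By \eqref{YW}, we also have
\[ L^2/y\le W^2/(Yt^2)\le W^{-1/2}t^{-2}\ll t^{-5/2}. \]
All four terms are therefore $O(t^{-1/2})$, and \eqref{NJ} follows.

Suppose next that $L>Mt^{1/2}$. As $p$ runs through $J$, the integer $m$ takes $O(1+ML^{-\kappa})$ values. Each value confines $p$ to an interval of length $2\ell/(wm)\ll Ly^{-\kappa}$. Such an interval contains $O(Ly^{-\kappa}/\log x+x^\eps)$ primes. This is trivial if its length is at most $x^\eps$, and follows from the Brun--Titchmarsh inequality otherwise. Multiplying out, we get
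\[ N(J,w)L^{\kappa-1}\log x\ll(L/y)^\kappa+\delta+x^\eps\bigl(L^{\kappa-1}+M/L\bigr)\log x . \]
This gives \eqref{NJ}, because $L/y\asymp1/w$, $L\gg t$ and $M/L<t^{-1/2}$.

Insert \eqref{NJ} into \eqref{Eq}, keeping the term $w^{-\kappa}$ only when $N(J,w)>0$, and sum over the draws. The second term of \eqref{NJ} contributes
\[ \ll x^\eps t^{-1/2}\log x\sum_{q\in\F}(y/q)^\sigma\ll x^\eps Y^\sigma t^{\sigma-1/2}\log x\ll x^{\theta+3\eps}\log x . \]
There are at most $A_j$ draws from $J_j$. Hence
\begin{equation}\label{step3}
\sum E_q'\ll x^{\theta+3\eps}\log x+\sum_{w>1}|h(w)|w^{-\kappa}\sum_{j:\,N(J_j,w)>0}A_j .
\end{equation}

\medskip\noindent\textit{Step 4: the induction.}
Fix $w>1$ with $h(w)\ne0$, so that $w>P$. If $N(J_j,w)>0$, then $y/w\asymp x_j\ge P$, and there is an $m$ such that every $u\in J_j$ satisfies
\[ \Bigl|um-\frac xw\Bigr|\ll\frac\ell w+Mx_j^{1-\kappa}\ll\frac xw\Bigl(\frac yw\Bigr)^{-\kappa}. \]
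By \eqref{cover}, the inner sum in \eqref{step3} is bounded by $O(1)$ terms $R(x',y')$ with $(x',y')$ standard, $x'\asymp x/w$ and $y'\asymp y/w$. As $P$ is large, $x'<x$, and the induction hypothesis applies. The inner sum is thus
\[ \ll x^\beta w^{-\beta}+\ell y^{\sigma-1}w^{\kappa-\sigma}\ll x^\beta w^{\kappa-\sigma}, \]
since $\beta+\kappa\ge\sigma$ and $\ell y^{\sigma-1}\le Y^\sigma\le x^\beta$. By \eqref{eta}, the double sum in \eqref{step3} is $O(\eta x^\beta)$.

Combining this with \eqref{step1}, \eqref{good} and \eqref{step2}, we obtain
\[ R(x,y)\le C\bigl(x^{\theta+3\eps}\log^2x+\eta x^\beta\bigr), \]
where $C$ depends only on $k$ and $\eps$. Choose $\eta\le1/(2C)$. Then choose $P$ so large that Lemma \ref{sparse} applies and $C\log^2x\le x^\eps/2$ for all $x\ge P$. This gives $R(x,y)\le x^\beta$, and completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} M. Aymone, A note on multiplicative functions resembling the M\"obius function, \textit{J. Number Theory} \textbf{212} (2020); arXiv:1908.11014.

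\bibitem{A2} M. Aymone, The Erd\H os discrepancy problem over the squarefree and cubefree integers, \textit{Mathematika} \textbf{68} (2022); arXiv:1908.10997.

\bibitem{ABM} M. Aymone, C. Bueno and K. Medeiros, Multiplicative functions supported on the $k$-free integers with small partial sums, \textit{Ramanujan J.} \textbf{59} (2022); arXiv:2101.00279.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \textit{Proc. London Math. Soc.} \textbf{83} (2001), 532--562.

\bibitem{B} I. Bochkov, Helson zeta functions for characters with finitely many values, arXiv:2207.08659.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \textit{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{BCC} P. Borwein, S. K. K. Choi and M. Coons, Completely multiplicative functions taking values in $\{-1,1\}$, \textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 6279--6291.

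\bibitem{Bu} C. Bueno, Modified Dirichlet character sums over the $k$-free integers, arXiv:2411.08268.

\bibitem{H} G. Harman, \textit{Prime-Detecting Sieves}, Princeton University Press, 2007.

\bibitem{HWW} G. Harman, N. Watt and K. Wong, A new mean-value result for Dirichlet $L$-functions and polynomials, \textit{Q. J. Math.} \textbf{55} (2004), 307--324.

\bibitem{KMPT} O. Klurman, A. P. Mangerel, C. Pohoata and J. Ter\"av\"ainen, Multiplicative functions that are close to their mean, \textit{Trans. Amer. Math. Soc.} \textbf{374} (2021); arXiv:1911.06265.

\bibitem{L} Q. Liu, On multiplicative functions resembling the M\"obius function, \textit{Acta Math. Sin. (Engl. Ser.)} \textbf{39} (2023), 2316--2328.

\bibitem{O} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 2026, github.com/openai/math.

\bibitem{S} K. Seip, Universality and distribution of zeros and poles of some zeta functions, \textit{J. Anal. Math.} \textbf{141} (2020); arXiv:1812.11729.

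\bibitem{SD} H. P. F. Swinnerton-Dyer, The number of lattice points on a convex curve, \textit{J. Number Theory} \textbf{6} (1974), 128--135.

\bibitem{T} E. C. Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
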